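\documentclass[superscriptaddress,amsfonts,amsmath,amssymb]{revtex4}

\newcommand{\bra}{\langle}
\newcommand{\ket}{\rangle}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cH}{{\cal H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sech}{\mathop{\rm sech}\nolimits}

\begin{document}
\title{\bf Degree dependence of the critical noise levels
in Gallager error-correcting codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, on every binary-input symmetric channel, a regular Gallager
ensemble has the lowest conditional entropy among all ensembles with prescribed
degrees of the same rate and no higher connectivity. For the Gaussian and
Laplace channels at any fixed rate, the thermodynamic critical noise level
increases strictly with the connectivity, while the dynamical one decreases
strictly from column weight 100 onwards. Both levels are obtained explicitly in
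the limit of high rate, where the best column weight for iterative decoding is
shown to be four.
\end{abstract}

\maketitle

%% Introduction

Low density parity check codes~\cite{gallager,mct} are among the most widely
used means of protecting data against channel noise. Once the rate is fixed, the
main choice left to the designer is the connectivity of the parity check matrix.
This choice sets the cost of decoding, and it also determines how much noise the
code can tolerate.

Statistical physics describes this tolerance by two critical noise levels.
Iterative decoding fails above the dynamical level $d_d$, and the conditional
entropy of the codeword becomes extensive above the thermodynamic level $d_c$.
The former is given by density evolution~\cite{mct}. The replica prediction for
the entropy was shown to be a lower bound in~\cite{montanari,km}, and the
predicted $d_c$ was confirmed for a large class of ensembles with even row
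weight in~\cite{gmu} (see also~\cite{kymp}). Bounded connectivity keeps $d_c$
away from Shannon's limit~\cite{gallager,sason}. When the connectivity diverges
at fixed rate, $d_c$ tends to that limit and $d_d$ tends to
zero~\cite{burshtein,kru}. These bounds and limits do not, in general, say which
of two given connectivities is the better one.

Skantzos, van Mourik and Saad~\cite{sms} used the magnetization enumerator to
evaluate both levels numerically for six regular constructions, on the Gaussian
and Laplace channels. From two pairs of equal rate they concluded that higher
connectivity raises $d_c$ and lowers $d_d$. We know of no proof of either
tendency for these channels. Here we prove the first for all degrees, in a
stronger form: on any symmetric channel, a regular ensemble is at least as good
as every regular or irregular ensemble of the same rate and no higher mean
connectivity (result I below). We prove the second at every rate once the column
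weight reaches an absolute constant (result II). Finally we solve the limit of
high rate exactly (result III), and find that the second tendency is false for
small column weights on both channels (result IV).

%% Definitions

An {\em ensemble} of length $M$ is specified by bounded row and column weights.
Each bit and each check has as many sockets as its weight, and the two sets of
sockets are matched uniformly at random. We write $K\geq2$ and $C\in(0,K)$ for
the limits of the mean row and column weights as $M\to\infty$, so that the
(design) rate is $R=1-C/K$. In the {\em regular} $(K,C)$ ensemble all weights
equal the integers $K>C\geq2$. Let $\cH_M$ be the ensemble average of the
conditional entropy per bit, in nats, of the codeword given the channel output.
For a family of channels with noise level $d$ we put
$d_c=\inf\{d:\liminf_M\cH_M>0\}$.

A symmetric channel with inputs $\pm1$ is described by the law $a$ of the field
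$h$ (half the log-likelihood ratio) when $+1$ is sent. On finite fields the
measure $g_a(dh)=e^{-h}a(dh)$ is even. We denote the transmission channel by
$c$. With $d=\sigma^2$ and $d=\lambda$ respectively, the two channels of
Ref.~\cite{sms} have
\begin{equation}
{\rm Gaussian:}\hspace{10mm}
g_c(h)=\frac{\sigma}{\sqrt{2\pi}}\,e^{-1/(2\sigma^2)}\,e^{-\sigma^2h^2/2}
\label{eq:gauss}
\end{equation}
\begin{equation}
{\rm Laplace:}\hspace{10mm}
g_c(h)=\tfrac12e^{-1/\lambda}\left[{\bf 1}_{|h|<1/\lambda}
+\delta(h-1/\lambda)+\delta(h+1/\lambda)\right].
\label{eq:laplace}
\end{equation}
Both families are continuous in $d$ and ordered by degradation. They run from
the perfect channel $\delta_\infty$ to the useless channel $\delta_0$.

We recall some standard facts~\cite{mct,kymp}. Every symmetric channel is a
mixture of binary symmetric channels (BSCs) whose reliability $T=|\tanh h|$ is
known to the receiver. The channels form a compact set under weak convergence of
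the law of $T$. We write $q_k(a)=\E\,T^{2k}$. Fields add under the convolution
$a*z$, whose powers are denoted by $a^n$. Reliabilities multiply under the check
operation $a\otimes z$, and so do the $q_k$. The mean square error, the entropy
and the Bhattacharyya parameter $B(a)=\E\sqrt{1-T^2}$ are
\begin{equation}
\eps(a)=1-q_1(a),\qquad
H(a)=\sum_{k\geq1}\gamma_k[1-q_k(a)],\qquad
B(a)=\sum_{k\geq1}b_k[1-q_k(a)],
\label{eq:series}
\end{equation}
where
\begin{equation}
\gamma_k=\frac1{2k(2k-1)},\qquad b_k=\gamma_kr_k,\qquad
r_k=\frac{2k}{4^k}\binom{2k}{k}=\sum_{j<k}\frac1{4^j}\binom{2j}{j}.
\label{eq:coefficients}
\end{equation}
One has $\sum\gamma_k=\ln2$, $\sum b_k=1$ and $b_k=O(k^{-3/2})$, as well as
$H\leq B$, $\eps\leq B\leq\sqrt\eps$ and $B(a*z)=B(a)B(z)$. If $T$ and $U$ are
independent reliabilities of $a$ and $z$, then (with $0/0=0$)
\begin{equation}
\eps(a*z)=\E\,\frac{(1-T^2)(1-U^2)}{1-T^2U^2},
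\qquad\mbox{so that}\qquad
\eps(a)\eps(z)\leq\eps(a*z)\leq\eps(a).
\label{eq:mmse}
\end{equation}
If $z$ is the BSC of reliability $\tanh v$, then
$g_z=(\delta_v+\delta_{-v})/(2\cosh v)$. The average of an even function $f$ of
the field, vanishing at infinity, is therefore
\begin{equation}
\bra f\ket_{a*z}=\sech v\int g_a(dh)\,f(h+v)\cosh(h+v).
\label{eq:shift}
\end{equation}
Lastly, if a spin has posterior mean $\tau$ given some data, then observing it
through a channel $y$ supplies the information
\begin{equation}
\sum_k\gamma_k\,q_k(y)\,(1-\E\,\tau^{2k}).
\label{eq:info}
\end{equation}
An extra observation can only increase the $q_k$, so (\ref{eq:info}) shows that
$H(c*y^n)$ is non-increasing and convex in the integer $n$. We denote its linear
interpolation at a real argument $C$ by $H_C(y)$.

%% Variational formula

Our starting point is the trial entropy of a check-to-bit message law $y$,
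\begin{equation}
\Phi_{K,C}(y)=H_C(y)-\frac CK\sum_k\gamma_kJ_K(q_k(y)),\qquad
S(K,C)=\max_y\Phi_{K,C}(y),
\label{eq:Phi}
\end{equation}
with
\begin{equation}
J_K(q)=\max_{0\leq u\leq1}\left[1-u^K-Kq(1-u)\right]
=1-Kq+(K-1)\,q^{K/(K-1)}.
\label{eq:J}
\end{equation}
It is jointly continuous in $y$ and $c$. For regular ensembles it is, up to sign
and normalization, the potential of~\cite{kymp} in the form used in~\cite{ku}.
At a symmetric saddle point at Nishimori's temperature, it equals the replica
symmetric enumerator of~\cite{sms} at the magnetization of the true noise. We
need the relations
\begin{equation}
\liminf_{M\to\infty}\cH_M\geq S(K,C)\quad\mbox{for every ensemble},\qquad
\lim_{M\to\infty}\cH_M=S(K,C)\quad\mbox{for the regular one}.
\label{eq:RS}
\end{equation}
They serve only as a tool, and we make no claim of novelty for them. Since we
require them for odd row weights too, we include a derivation. It combines
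interpolation~\cite{montanari,gmu}, the cavity scheme of~\cite{ass} and
pinning~\cite{pinning}, in the manner of~\cite{ckpz}.

By channel symmetry, the conditional entropy is unchanged if the $M$ spins are
taken to be independent and uniform, and the product of the spins in each check
is revealed together with the channel output. Adding or removing one observation
of a binary quantity then changes the entropy by at most $\ln2$. We also reveal
$\theta$ independently and uniformly chosen spins, with $\theta$ uniform on
$\{0,\dots,\Theta-1\}$. For a fixed graph, the mean conditional entropy
$\alpha_\theta$ of one further random spin is non-increasing in $\theta$. For
$j$ further random spins, the mean relative entropy between their joint
posterior and the product of its marginals is
$\sum_{l<j}(\alpha_\theta-\alpha_{\theta+l})$. Its average over $\theta$ is at
most $j^2\ln2/\Theta$.

Suppose that at least $\delta M$ bit sockets are unused, or {\em free}. The
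owner of a random free socket then has a law bounded by $O(1/\delta)$ times the
uniform one. By Pinsker's inequality, the spins at $j$ random free sockets are
independent under the posterior, up to a mean error in total variation that
vanishes as $M\to\infty$ and then $\Theta\to\infty$. The entropy changes
considered below are continuous functions of this joint posterior, with $j$
bounded. To that accuracy they may be computed from the product of the
marginals, and they add up. Let $\pi$ be the empirical law of the posterior
reliabilities at the free sockets, and $u_k=q_k(\pi)\in[0,1]$. By
(\ref{eq:info}), a new check on $n$ random free sockets lowers the entropy by
$\E\sum_k\gamma_k(1-u_k^n)$. An observation through $y$ at one random free
socket lowers it by $\E\sum_k\gamma_kq_k(y)(1-u_k)$.

For the lower bound, fix $y$. As the weights are bounded, the checks can be
ordered so that any $\ell$ consecutive ones have mean weight
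$K+O(1/\ell)+o(1)$. Discard the last $\delta M+O(\ell)$ checks, which frees at
least $\delta M$ sockets, and cut the rest into blocks of $\ell$. Start from the
system in which every retained check is replaced by independent observations
through $y$, one at each of its sockets. By convexity of $H(c*y^n)$, its entropy
is at least $MH_C(y)-o(M)$. Now restore the checks one block at a time. Given
everything else, the sockets of a block are a uniform sample of those left free
in its absence. A block with weights $K_1,\dots,K_\ell$ of mean $\bar K$ thus
changes the entropy by
\[
-\E\sum_k\gamma_k\sum_{i=1}^\ell
\left[1-u_k^{K_i}-K_i\,q_k(y)(1-u_k)\right]
\geq-\ell\sum_k\gamma_kJ_{\bar K}(q_k(y)),
\]
where we used the convexity of $u^n$ in $n$. Restoring the discarded checks
costs $O(\delta M)$. Letting $M,\Theta,\ell\to\infty$ and $\delta\to0$, in this
order, gives $\liminf\cH_M\geq\Phi_{K,C}(y)$.

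For the upper bound, let $G(n,l)$ consist of $n$ bits with $C$ sockets each and
$l$ randomly placed checks of weight $K$. We pass from $n\simeq\sqrt\delta M$ to
$G(M,CM/K-\lceil\delta M\rceil)$ in steps $G(n,l)\to G(n+K,l+C)$, which keep the
number of free sockets fixed. Both ends of a step are extensions of
$G_0=G(n,l-(K-1)C)$. The first has $(K-1)C$ additional random checks. From the
second, delete the last $K$ bits together with $KC$ checks that include all
those adjacent to these bits. Whatever the pattern of these adjacencies, what
remains is distributed as $G_0$, and the entropy changes by $O(1)$. With
probability $1-O(\sqrt\delta)$, each deleted bit has $C$ checks of its own, whose
other sockets are random free sockets of $G_0$. The pinned spins can be taken to
be the same in all three systems, at a cost $O(\Theta^2/n)$.

Put $y=\pi^{\otimes(K-1)}$. Applying the chain rule first to a new bit and then
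to the old ones, we see that each new bit with its $C$ checks adds
$H(c*y^C)-CH(y)$ to the entropy. Up to the errors described, one step therefore
adds
\[
\E\Big\{K\left[H(c*y^C)-CH(y)\right]+(K-1)C\sum_k\gamma_k(1-u_k^K)\Big\}
=K\,\E\,\Phi_{K,C}(y)\leq K\,S(K,C).
\]
Summing over the steps gives $\limsup\cH_M\leq S(K,C)+O(\sqrt\delta)$, which
completes the proof of (\ref{eq:RS}).

%% Thermodynamic transition

We now compare different connectivities at the thermodynamic transition. The key
is the following inequality, valid for every symmetric law and every $k\geq1$:
\begin{equation}
q_k(y*y)\geq\frac{2q_k(y)}{1+q_k(y)}.
\label{eq:combining}
\end{equation}
To prove it, combine two BSCs with squared reliabilities $t_1,t_2\in(0,1)$. By
(\ref{eq:mmse}), the odds $o=t/(1-t)$ of the resulting mean squared reliability
$t$ are the sum of the odds of $t_1$ and $t_2$. The odds of $t^k$ equal
$[(1+1/o)^k-1]^{-1}$. The ratio of this function to $o$ is non-decreasing, so
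the function is superadditive. The $k$th moment of the combination is at least
$t^k$ by Jensen's inequality, and hence
\[
1-q_k\leq1-t^k\leq\frac{(1-t_1^k)(1-t_2^k)}{1-t_1^kt_2^k}.
\]
This also holds when $t_1$ or $t_2$ is 0 or 1. The right hand side is concave in
$t_1^k$ and in $t_2^k$ separately. Averaging over each in turn yields
$1-q_k(y*y)\leq[1-q_k(y)]/[1+q_k(y)]$, which is (\ref{eq:combining}).

Let $0<\beta\leq1$. From a trial law $y$ for the connectivities
$((1+\beta)K,(1+\beta)C)$ we build a trial law for $(K,C)$ by doubling a
fraction $\beta$ of the messages:
\begin{equation}
\tilde y=(1-\beta)\,y+\beta\,y*y.
\label{eq:tilde}
\end{equation}
The quantity $H_C(\tilde y)$ is an average of $H(c*y^n)$ over a random $n$ of
mean $(1+\beta)C$. By convexity, $H_C(\tilde y)\geq H_{(1+\beta)C}(y)$.

For the second term of (\ref{eq:Phi}), suppose that
$y\neq\delta_0,\delta_\infty$, and write $q=q_k(y)$,
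$\tilde q=q_k(\tilde y)$ and $u=\tilde q^{1/(K-1)}$. Inequality
(\ref{eq:combining}) gives $\tilde q\geq q\,[1+\beta(1-q)/(1+q)]$, and
$0<q\leq u<1$ because $K\geq2$. The function $n(1-u^{1/n})$ is concave in $n$,
and $-\ln u>2(1-u)/(1+u)$. Therefore
\begin{equation}
(1+\beta)\big(1-u^{1/(1+\beta)}\big)\leq1-u+\beta(1-u+u\ln u)
<(1-u)\Big[1+\beta\,\frac{1-u}{1+u}\Big]\leq(1-u)\,\frac{\tilde q}{q}.
\label{eq:chain}
\end{equation}
Using $u^{1/(1+\beta)}$ as a trial point in (\ref{eq:J}), we obtain
$J_{(1+\beta)K}(q)>1-u^K-K\tilde q(1-u)=J_K(\tilde q)$. Thus
\begin{equation}
\Phi_{K,C}(\tilde y)>\Phi_{(1+\beta)K,(1+\beta)C}(y).
\label{eq:compare}
\end{equation}
For $y=\delta_0$ or $\delta_\infty$ the same holds with $\geq$, since $J_K(0)=1$
and $J_K(1)=0$. The step can be iterated, and lowering $C$ at fixed $K$ cannot
decrease $\Phi$. It follows that $S(K,C)\geq S(K',C')$ whenever
$2\leq K\leq K'$ and $C/K\leq C'/K'$.

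To separate the critical levels strictly we must exclude the two trivial laws.
From $J_K''\geq1$ and $J_K(1)=J_K'(1)=0$ we have $J_K(q)\geq(1-q)^2/2$. Since
$\sum b_k^{5/3}\gamma_k^{-2/3}$ converges, H\"older's inequality provides an
absolute constant $\kappa>0$ with
\begin{equation}
\sum_k\gamma_kJ_K(q_k(y))\geq\frac12\sum_k\gamma_k[1-q_k(y)]^{5/2}
\geq\kappa\,B(y)^{5/2}.
\label{eq:holder}
\end{equation}
Consider a regular $(K',C')$ ensemble with $C'\geq3$. As
$H(c*y^{C'})\leq B(y)^3$, there is a $B_*>0$, independent of the channel, such
that $\Phi_{K',C'}(y)\leq0$ whenever $B(y)\leq B_*$. For the remaining laws,
(\ref{eq:holder}) makes $\Phi_{K',C'}$ negative when $d$ is small, whereas
$\Phi_{K',C'}(\delta_0)>0$ when $d$ is large. Hence $0<d_c(K',C')<\infty$.

Taking a limit of maximizers as $d\downarrow d_c(K',C')$, we find a maximizer
$y$ at the critical level with $\Phi_{K',C'}(y)=0$ and $B(y)\geq B_*$. It is not
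$\delta_0$ either, because the derivative of $\Phi_{K',C'}$ along
$(1-\eta)\delta_0+\eta\delta_\infty$ at $\eta=0$ is $C'[\ln2-H(c)]>0$. If
$K<K'$, then (\ref{eq:compare}) gives $S(K,C)>0$ at this noise level, and by
continuity slightly below it. Together with (\ref{eq:RS}), this establishes our
first result.

\medskip\noindent
(I) {\em Compare the regular $(K',C')$ ensemble with any ensemble, regular or
not, of mean row weight $2\leq K\leq K'$ and rate at least $1-C'/K'$. On every
symmetric channel, $\lim\cH_M$ for the former does not exceed $\liminf\cH_M$ for
the latter. If $K<K'$ and $C'\geq3$, the former has a strictly larger $d_c$ on
the Gaussian and Laplace channels. In particular, at fixed rate $d_c(K,C)$
increases strictly with $C$.}
\medskip

%% Dynamical transition

We turn to the dynamical transition of regular ensembles. Density evolution,
\begin{equation}
y_i=x_i^{\otimes(K-1)},\qquad x_{i+1}=c*y_i^{C-1},\qquad x_0=\delta_0,
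\label{eq:DE}
\end{equation}
converges to a fixed point $(x,y)$, and decoding {\em fails} if
$x\neq\delta_\infty$. The level $d_d\in(0,\infty)$ separates success from
failure~\cite{mct}. Suppose that decoding fails for $(K,C)$, with $C\geq100$. We
shall turn $x$ into a barrier for any $(K',C')$ with $C'=(1+\beta)C>C$ and
$K'\geq(1+\beta)K$, where $\beta$ may now exceed one.

Write $a\preceq a'$ if $\eps(a*z)\geq\eps(a'*z)$ for all $z$. This is a form of
the less noisy order, which was applied to sparse graph codes in~\cite{rp}. If
$z$ is a BSC with squared reliability $t<1$, then (\ref{eq:mmse}) reads
$\eps(a*z)=(1-t)[1-(1-t)Q_a(t)]$, with $Q_a(t)=\sum_kq_k(a)t^{k-1}$. So
$a\preceq a'$ means $Q_a\leq Q_{a'}$ on $[0,1)$, and it holds whenever
$q_k(a)\leq q_k(a')$ for all $k$. The order is preserved by $*$ by definition,
and by $\otimes$ because $Q_{a\otimes z}(t)=\E\,U^2Q_a(tU^2)$.

We first show that the check messages at the fixed point are weak. For the
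channels (\ref{eq:gauss}) and (\ref{eq:laplace}), the integral
$\int g_c(dh)\sech(h+v)$ is largest at $v=0$. In the Gaussian case it is a
convolution of two even unimodal functions. In the Laplace case its derivative
is a positive multiple of
$e^{-v}\sech^2(v+1/\lambda)-e^{v}\sech^2(v-1/\lambda)$, which is negative for
$v>0$. Taking $f=\sech^2$ in (\ref{eq:shift}) and averaging over $v$ gives
\begin{equation}
\eps(c*z)\leq\eps(c)\,B(z)\qquad\mbox{for all }z.
\label{eq:peak}
\end{equation}
Put $\mu=q_1(y)<1$ and $\Lambda=(K-1)\eps(c)$. Then
$1-\mu\leq(K-1)\eps(x)\leq\Lambda(1-\mu)^{(C-1)/2}$, so that
$\mu\leq2\ln\Lambda/(C-3)$. If $\Lambda\leq4\ln C$, this is less than $1/16$. If
$\Lambda>4\ln C$, then $\eps(x_i)\geq\eps(c)/2$ implies $q_1(y_i)\leq C^{-2}$,
which by (\ref{eq:mmse}) implies $\eps(x_{i+1})\geq\eps(c)/2$; by induction
$\mu\leq C^{-2}$. In both cases
\begin{equation}
q_1(y)\leq1/16.
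\label{eq:weak}
\end{equation}
For an arbitrary symmetric channel we have $\eps(c*z)\leq B(z)$, and the first
argument applies with $\Lambda=K$. It gives (\ref{eq:weak}) whenever
$C\geq3+32\ln K$.

Next we show that a small erasure probability offsets one additional weak
message. Let $y$ be any law obeying (\ref{eq:weak}), and let $z$ be arbitrary.
Define $D(a)=\eps(a)-\eps(a*y)$, which is linear in $a$, and put
$E_n=\eps(z*y^n)$ and $D_n=D(z*y^n)=E_n-E_{n+1}$. By (\ref{eq:mmse}),
\[
D(a)=\E\int g_a(dh)\,F_U(h),\qquad
F_U(h)=\frac{U^2}{\cosh h\,[1+(1-U^2)\sinh^2h]},
\]
where $U$ is the reliability of $y$. The denominator is a non-negative
combination of $\cosh h$ and $\cosh3h$. For $U>0$, $\ln F_U$ is thus concave
with slope at most 3 in modulus, and
$F_U(h+v)+F_U(h-v)\leq2\cosh(3v)F_U(h)$. By (\ref{eq:shift}), convolution with a
BSC of reliability $T=\tanh v$ multiplies $D$ by at most
$\cosh3v/\cosh v=1+4\sinh^2v$. This is at most $1+8T^2$ when $T^2\leq1/2$.

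Split the measure $y$ into its parts $y_-$ on $T^2\leq1/2$ and $y_+$ on
$T^2>1/2$. By (\ref{eq:weak}), $D(a*y_-)\leq\frac32D(a)$, and $y_+$ has mass at
most $1/8$. In the expansion $D_n=\sum_j\binom njD(z*y_+^j*y_-^{n-j})$, the
terms with $j\leq n/2$ have $\binom nj\leq2\binom{n-1}j$ and contribute at most
$3D_{n-1}$. The others contribute at most $2^n8^{-n/2}\eps(z)$, and
$\eps(z)\leq(16/15)^nE_n$ by (\ref{eq:mmse}). Hence
\begin{equation}
D_n\leq3D_{n-1}+(4/5)^nE_n.
\label{eq:increments}
\end{equation}
Let $y_{[p]}=py+(1-p)\delta_0$, and take $p=e^{-2/(n+1)}$ with $n\geq2$. Of
$n+1$ such messages, none is erased with probability $e^{-2}$, and exactly one
with probability $(n+1)(p^{-1}-1)e^{-2}\leq3e^{-2}$. Two or more are therefore
erased with probability at least $1-4e^{-2}>3e^{-2}$, so that
\[
\eps\big(z*y_{[p]}^{\,n+1}\big)\geq E_n-e^{-2}D_n+3e^{-2}D_{n-1}
\geq[1-(4/5)^n]\,E_n.
\]
Erasure preserves (\ref{eq:weak}), so this can be applied successively for
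$n=C-1,\dots,C'-2$. The product of the factors $p$ is at least $e^{-2\beta}$,
and further erasure only increases $\eps$. For all $z$ we obtain
\begin{equation}
\eps\big(z*y_{[p]}^{\,C'-1}\big)\geq\big[1-5\,(4/5)^{C-1}\big]\,
\eps(z*y^{C-1}),\qquad p=e^{-2\beta}.
\label{eq:thinning}
\end{equation}

It remains to see that the longer checks supply this erasure. Return to the
fixed point $(x,y)$, and put
\[
\eta=\frac1{32C},\qquad x'=(1-\eta)x+\eta\delta_\infty,\qquad
y'=(x')^{\otimes(K'-1)}.
\]
With $u=q_k(x)$ we have $q_k(y')=[u+\eta(1-u)]^{K'-1}$. If $u<1/4$, this is at
most $\zeta=2^{1-K'}$. If $u\geq1/4$, then $u+\eta(1-u)\leq u^{1-4\eta}$. Also
$K'-1\geq(1+\beta)(K-1)$, and $\beta\geq1/C$ implies
$(1-4\eta)(1+\beta)\geq1+3\beta/4$. In this case (\ref{eq:weak}) gives
\[
q_k(y')\leq q_k(y)^{1+3\beta/4}\leq8^{-\beta}q_k(y)\leq e^{-2\beta}q_k(y).
\]
Together the two cases show that
$y'\preceq(1-\zeta)y_{[p]}+\zeta\delta_\infty$, with $p=e^{-2\beta}$. Now
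$(C'-1)\zeta\leq C2^{-C}$, and $C2^{-C}+5(4/5)^{C-1}<\eta/2$ for $C\geq100$. By
(\ref{eq:thinning}),
\begin{equation}
\eps\big(z*c*(y')^{C'-1}\big)\geq(1-\eta/2)\,\eps(z*x)
\qquad\mbox{for all }z.
\label{eq:barrier}
\end{equation}
Let $c'$ be any channel with $\eps(c'*z)\geq(1-\eta/2)\eps(c*z)$ for all $z$,
for instance $c$ itself. Since $\eps(z*x')=(1-\eta)\eps(z*x)$, inequality
(\ref{eq:barrier}) gives $c'*(y')^{C'-1}\preceq x'$. By induction, all iterates
of (\ref{eq:DE}) for $(K',C')$ on the channel $c'$ satisfy $x_i\preceq x'$.
Thus $\eps(x_i)\geq\eps(x')>0$, and decoding fails.

For the Gaussian and Laplace channels the fields are finite, so
$\E[(1-T^2)/(1-tT^2)]$ is positive and jointly continuous in $d>0$ and
$t\in[0,1]$. By (\ref{eq:mmse}), the condition on $c'$ is then met with $c$ just
above $d_d(K,C)$ and $c'$ just below it. We have proved the following.

\medskip\noindent
(II) {\em Let $(K,C)$ and $(K',C')$ be regular ensembles with $C'>C\geq100$ and
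$K'/C'\geq K/C$. On the Gaussian and Laplace channels,
$d_d(K',C')<d_d(K,C)$. If in addition $C\geq3+32\ln K$, then on every symmetric
channel the failure of density evolution for $(K,C)$ implies its failure for
$(K',C')$.}
\medskip

%% High rates

To see that a restriction on $C$ is needed, we consider the limit of high rate.
Fix $C\geq3$, and let $K\to\infty$ and $d\to0$ with $K\eps(c)=w$ fixed. In
(\ref{eq:gauss}) and (\ref{eq:laplace}), the density $g_c(h)/g_c(0)$ increases
to one, and the two Laplace atoms move to infinity. The substitution
$t=\tanh h$ gives
\[
\int(1-\tanh^{2k}h)\cosh h\,dh
=\sum_{j<k}\int_{-1}^1\frac{t^{2j}\,dt}{\sqrt{1-t^2}}=\pi r_k.
\]
By (\ref{eq:shift}) and dominated convergence, $\eps(c)\sim\pi g_c(0)$ and, for
each $k$,
\begin{equation}
\frac{1-q_k(c*z)}{\eps(c)}\longrightarrow r_k\,B(z).
\label{eq:flat}
\end{equation}
For a BSC $z$, both sides are monotone in the reliability and the limit is
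continuous on $[0,1]$. The convergence is therefore uniform over BSCs, and hence
over all $z$.

We also need a bound that is uniform in $k$. Let $z_k$ be the BSC with squared
reliability $1-1/k$, for which $B(z_k)=k^{-1/2}$. By (\ref{eq:mmse}),
$2k\,\eps(a*z_k)\geq\E\min\{1,k(1-T^2)\}\geq1-q_k(a)$. Taking $a=c*z$ and
applying (\ref{eq:peak}), we find
\begin{equation}
1-q_k(c*z)\leq2\sqrt k\;\eps(c)\,B(z).
\label{eq:dominate}
\end{equation}

By (\ref{eq:flat}), density evolution closes on the single number $B_i=B(y_i)$.
Indeed $q_k(y_{i+1})=\exp(-r_kwB_i^{C-1})+o(1)$, so that, uniformly in $i$,
\begin{equation}
B_{i+1}=\phi(wB_i^{C-1})+o(1),\qquad
\phi(s)=\sum_kb_k\,(1-e^{-r_ks}).
\label{eq:scalar}
\end{equation}
For each $s>0$, the numbers $e^{-r_ks}$ are the moments $q_k$ of a symmetric
law, namely the limit of $c^{\otimes K}$ with $K\eps(c)=s$. From
$\eps\leq B\leq\sqrt\eps$ we get $1-e^{-s}\leq\phi(s)\leq\sqrt s$. Define
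\begin{equation}
w_d(C)=\inf_{s>0}\frac{s}{\phi(s)^{C-1}},\qquad
w_c(C)=\inf_{s>0}\frac{C}{\phi(s)^C}\int_0^st\,\phi'(t)\,dt.
\label{eq:w}
\end{equation}
If $w>w_d$, there is a $B\in(0,1)$ with $\phi(wB^{C-1})>B$, and for large $K$
the iterates stay above it. If $w<w_d$, then $\phi(wB^{C-1})<B$ on $(0,1]$, and
for large $K$ the iterates fall below any given positive number. In addition,
(\ref{eq:dominate}) gives
$1-q_k(y_{i+1})\leq\min\{1,2\sqrt k\,wB_i^2\}\leq(2\sqrt k\,wB_i^2)^{3/4}$. As
$\sum b_kk^{3/8}$ converges, $B_{i+1}=O(B_i^{3/2})$ uniformly in $K$, and the
iterates tend to zero.

For the thermodynamic transition, note that $J_K$ converges uniformly to
$J_\infty(q)=1-q+q\ln q$. By (\ref{eq:flat}), (\ref{eq:dominate}) and
$\sum\gamma_kr_k=1$,
\[
K\Phi_{K,C}(y)\longrightarrow wB(y)^C-C\sum_k\gamma_kJ_\infty(q_k(y))
\]
uniformly in $y$. By (\ref{eq:holder}) and (\ref{eq:dominate}),
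$\Phi_{K,C}(y)\leq0$ whenever $B(y)$ is below a constant independent of $K$. At
fixed $B(y)=\phi(s)$, the convex sum $\sum\gamma_kJ_\infty(q_k)$ is smallest at
$q_k=e^{-r_ks}$, because its gradient there, $-sb_k$, is normal to the
constraint. The minimum equals $\int_0^st\phi'(t)dt$, as one checks by
differentiating in $s$; the case $B(y)=1$ is the limit $s\to\infty$. For large
$K$ we thus have $S=0$ if $w<w_c$ and $S>0$ if $w>w_c$. Inserting
$\eps(c)\sim\pi g_c(0)$, we arrive at explicit critical levels.

\medskip\noindent
(III) {\em For fixed $C\geq3$ and $K\to\infty$, with $\star$ standing for either
$d$ or $c$,}
\begin{equation}
{\rm Gaussian:}\hspace{10mm}
K\sqrt{\frac\pi2}\;\sigma_\star\,e^{-1/(2\sigma_\star^2)}
\longrightarrow w_\star(C)
\label{eq:resultG}
\end{equation}
\begin{equation}
{\rm Laplace:}\hspace{10mm}
\frac1{\lambda_\star}=\ln\frac{\pi K}{2w_\star(C)}+o(1).
\label{eq:resultL}
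\end{equation}
\medskip

Since $K=C/(1-R)$, codes of the same high rate are ranked under iterative
decoding by $w_d(C)/C$, a larger value being better. The few terms of $\phi$
listed in Table~\ref{tab:phi} suffice to locate the maximum. We have
$1-\phi(s)=\sum b_ke^{-r_ks}$, with $r_k$ increasing and
$\sum_{k>n}b_k=r_n/(2n)$. Grouping the terms as in the left part of the table
gives $\phi(0.5)>0.558$ and $\phi(1.6)>0.881$. The first bound yields
$w_d(3)/3<0.536$. The second yields $w_d(C)/C<1.6/(0.881^{C-1}C)$. This
expression is log-convex in $C$ and is below $0.532$ at $C=5$ and $C=11$, hence
also between them. For $C\geq12$, the choice $s=\ln2C$ gives
$\phi(s)^{C-1}\geq1/2$ and $w_d(C)/C\leq2\ln(2C)/C<0.53$.

For $C=4$ we need a bound in the other direction. By the right part of the
table, the six weights $b_ke^{-r_k}$ with $k\leq6$ have a sum $A>0.2294$, and
the mean $\rho$ of $r_k$ under them lies between $1.144$ and $1.146$. Jensen's
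inequality gives
\[
1-\phi(s)\geq Ae^{-\rho(s-1)}\geq v,\qquad v=0.72\,e^{-1.15s}.
\]
We claim that $s\geq2.15\,\phi(s)^3$. For $s\leq0.21$ this follows from
$\phi(s)\leq\sqrt s$. For larger $s$ we have $v<0.57$, and it suffices that
$P(v)=\ln(0.72/v)-2.4725\,(1-v)^3$ be positive. On $(0,1/4]$ the function $P$ is
convex, with $P(0.22)>0.012$ and $-0.04<P'(0.22)<0$, so it is positive there. On
$[1/4,0.57]$ the function $vP'(v)=7.4175\,v(1-v)^2-1$ starts positive and changes
sign at most once. The minimum of $P$ on this interval is thus at an endpoint,
and $P(0.57)>0.03$. This proves the claim, and so
\begin{equation}
\frac{w_d(4)}4\geq0.5375>0.536>\frac{w_d(C)}C
\qquad\mbox{for all }C\geq3,\ C\neq4.
\label{eq:four}
\end{equation}
Applying (III) to the finitely many weights $C\leq100$, and (II) to all larger
ones, we obtain our last result.

\medskip\noindent
(IV) {\em Let $R=1-1/n$, with $n$ a sufficiently large integer. On the Gaussian
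and Laplace channels, $d_d$ is strictly larger for $C=4$ than for any other
regular ensemble of rate $R$ with $C\geq3$. In particular, by} (I), {\em passing
from $(3n,3)$ to $(4n,4)$ raises both critical noise levels.}
\medskip

The erasure channel behaves differently. Its high rate limit was found
in~\cite{zhang}, where the counterpart of $w_d(C)/C$ is $0.818$ for $C=3$ and
$0.772$ for $C=4$. Column weight four has long been used in high rate codes on
empirical grounds~\cite{davey}. Result (IV) shows that, for the two real-valued
channels, it is also the best choice for the threshold at infinite length.

\begin{table}
\begin{tabular}{||c|c|c|c|c||} \hline\hline
$k$ & $b$ & $r$ & $b\,e^{-0.5r}$ & $b\,e^{-1.6r}$\\ \hline\hline
1       & 1/2     & 1      & 0.3033 & 0.1010 \\
2       & 1/8     & 3/2    & 0.0591 & 0.0114 \\
3       & 1/16    & 15/8   & 0.0245 & 0.0032 \\
4       & 5/128   & 35/16  & 0.0131 & 0.0012 \\
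5--8    & 0.07706 & 2.4609 & 0.0226 & 0.0016 \\
9--16   & 0.05643 & 3.3385 & 0.0107 & 0.0003 \\
17--32  & 0.04060 & 4.6183 & 0.0041 & 0.0001 \\
$\geq33$& 0.09935 & 6.4575 & 0.0040 & 0.0001 \\ \hline
sum     &         &        & 0.4414 & 0.1189 \\ \hline
\end{tabular}
\hspace{8mm}
\begin{tabular}{||c|c|c|c|c||} \hline\hline
$k$ & $b_k$ & $r_k$ & $b_ke^{-r_k}$ & $b_kr_ke^{-r_k}$\\ \hline\hline
1 & 1/2     & 1       & 0.18394 & 0.18394 \\
2 & 1/8     & 3/2     & 0.02789 & 0.04184 \\
3 & 1/16    & 15/8    & 0.00958 & 0.01797 \\
4 & 5/128   & 35/16   & 0.00438 & 0.00959 \\
5 & 7/256   & 315/128 & 0.00233 & 0.00574 \\
6 & 21/1024 & 693/256 & 0.00137 & 0.00370 \\ \hline
sum &       &         & 0.2295  & 0.2628  \\ \hline
\end{tabular}
\caption{Terms of the series for $1-\phi$ used in (\ref{eq:four}). On the left,
$b$ is the sum of the $b_k$ in a group, $r$ is the smallest $r_k$ in that group,
and the last two columns are rounded upwards. On the right, entries are rounded
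to the last digit shown.}
\label{tab:phi}
\end{table}

%% Summary

To summarize, we have compared Gallager ensembles of different connectivity
without solving their saddle point equations. Doubling a fraction of the
messages carries a trial law from a denser ensemble to a sparser one. As a
result, the level $d_c$ of a regular ensemble is the exact optimum over all
degree distributions of the same rate and at most the same density. The opposite
tendency of the dynamical level holds for large column weights, uniformly in the
rate, but is reversed between weights three and four at high rates.

We have not tried to optimize the constant 100 in (II). By (IV) it cannot be
lowered to 3, and whether it can be lowered to 4 remains open. Result (I)
concerns ensembles whose sockets are matched uniformly at random, and our
argument does not cover constructions with additional structure, such as
protographs.

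\end{document}
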